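\documentclass[12pt]{amsart}
\usepackage[hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,ytableau}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\fold}{\operatorname{fold}}
\newcommand{\strong}{\operatorname{strongST}}
\newcommand{\cyl}{\operatorname{cylST}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\threeone}{\ensuremath{(\mathbf3+\mathbf1)}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\hm}{\mathbf m}
\numberwithin{equation}{section}

\title[Lower Bounds for Rectangles and Four Columns]{Lower Bounds for Chromatic Symmetric Functions:\\ Rectangles and Four Columns}
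\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Siegl conjectured that the number of strong $P$-tableaux of shape $\lambda$ is at most the coefficient of $e_\lambda$ in the chromatic symmetric function of a \threeone-free poset $P$. For natural unit interval orders, he conjectured that this holds in each degree of the Shareshian--Wachs $q$-analogue. We prove the first conjecture for every rectangular shape, by an explicit injection into cylindric $P$-tableaux. We prove both conjectures for every shape with at most four columns. The bounds extend to shapes assembled from these along the greedy partition of $P$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Stanley's \emph{chromatic symmetric function} $X_G(\bx)$ \cite{Sta} is the generating function for the proper colorings of a graph $G$. For a graph on $[n]$, Shareshian--Wachs \cite{SW} refined it to
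\[
X_G(\bx,q)=\sum_{\kappa\text{ proper}}q^{\inv(\kappa)}x_{\kappa(1)}\cdots x_{\kappa(n)},
\]
where $\inv(\kappa)$ counts the edges $\{i<j\}$ with $\kappa(i)>\kappa(j)$. Let $G=\inc(P)$ be the incomparability graph of a \threeone-free poset, and let $c_\lambda^P$ be the coefficient of $e_\lambda$ in $X_G(\bx)$. If $P$ is a natural unit interval order, then $X_G(\bx,q)$ is symmetric, and we denote its $e$-coefficients by $c^P_\lambda(q)$. Hikita \cite{Hik} proved the conjecture of Stanley--Stembridge \cite{SS} that $c^P_\lambda\ge0$. A recent preprint of OpenAI \cite{OAI} proves that $c^P_\lambda(q)\in\N[q]$, and gives an algorithmic interpretation of these polynomials in terms of permutations.

Siegl \cite{Siegl} proposed an explicit lower bound that strengthens these positivity theorems. Among the standard $P$-tableaux of Gasharov \cite{Gas}, he singled out the set $\strong_P(\lambda)$ of \emph{strong} ones, defined in Section~\ref{sec tab}. For a natural unit interval order, put
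\[
\st^P_\lambda(q)=\sum_{T\in\strong_P(\lambda)}q^{\inv_P(T)}.
\]
Throughout, inequalities between polynomials or Laurent polynomials are coefficientwise.

\begin{conjecture}\cite[Conjecture 1.3]{Siegl}\label{conj one}
If $P$ is \threeone-free and $\lambda\vdash|P|$, then $\#\strong_P(\lambda)\le c^P_\lambda$.
\end{conjecture}

\begin{conjecture}\cite[Conjecture 1.5]{Siegl}\label{conj q}
If $P$ is a natural unit interval order and $\lambda\vdash|P|$, then $\st^P_\lambda(q)\le c^P_\lambda(q)$.
\end{conjecture}

The results of \cite{Siegl}, which build on \cite{BEPS,Hwang}, give both conjectures for hooks, for two-column shapes, and for posets with no three-element chain. For natural unit interval orders they also cover the shapes $(k,2^a)$, certain shapes near the conjugate of the greedy partition, and all shapes when $\inc(P)$ is a path.

Our first result applies to every \threeone-free poset and to shapes with arbitrarily many long rows.

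\begin{theorem}\label{thm rect}
Let $P$ be a \threeone-free poset with $kr$ elements. Then
\[
\#\strong_P(k^r)\le c^P_{(k^r)}.
\]
\end{theorem}

The coefficient on the right counts cylindric $P$-tableaux, by work of Stembridge \cite{Ste}, Clearman--Hyatt--Shelton--Skandera \cite{CHSS}, and Siegl \cite{Cyl}. A strong tableau need not be cylindric, even if it has only one row. We make it cylindric by exchanging entries between pairs of columns, in a way that can be undone. Exchanges between two chains go back to Gasharov \cite{Gas}, and our use of them was suggested by cluster swapping for random surfaces \cite{She}.

Our second result settles both conjectures up to four columns.

\begin{theorem}\label{thm four}
Let $P$ be a \threeone-free poset, and let $\lambda\vdash|P|$ satisfy $\lambda_1\le4$. Then $\#\strong_P(\lambda)\le c^P_\lambda$. If $P$ is a natural unit interval order, then $\st^P_\lambda(q)\le c^P_\lambda(q)$.
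\end{theorem}

The proof encodes colorings by a word in an affine Hecke algebra, in the spirit of Kato's geometric construction \cite{Kato}. We simplify this word using Kazhdan--Lusztig relations \cite{KL}, the simplest of which is a form of the modular law of Guay-Paquet \cite{GP}. The closest earlier argument we know is due to Pylyavskyy \cite{Pyl}, who proves nonnegativity for four columns, in the setting of monomial immanants, by a positive reduction of annular webs. The additional difficulty here is that the relations do not preserve the number of strong tableaux. We have to find a reduction along which that number never decreases.

These bounds can be combined. Let $g_i(P)$ be the largest size of a union of $i$ chains of $P$. This is the $i$th partial sum of the \emph{greedy partition} of Matherne--Morales--Selover \cite{MMS}.

\begin{theorem}\label{thm slices}
Let $P$ be \threeone-free, let $\lambda\vdash|P|$, and let $0=i_0<i_1<\dots<i_s=\lambda_1$ satisfy
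\[
\lambda'_1+\dots+\lambda'_{i_j}\ge g_{i_j}(P)\qquad(1\le j<s).
\]
Call the shape formed by columns $i_{j-1}+1,\dots,i_j$ a \emph{slice} of $\lambda$.
\begin{enumerate}
\item If each slice is a rectangle, is a hook, or has at most four columns, then $\#\strong_P(\lambda)\le c^P_\lambda$.
\item If $P$ is a natural unit interval order and each slice is a hook or has at most four columns, then $\st^P_\lambda(q)\le c^P_\lambda(q)$.
\end{enumerate}
\end{theorem}

In \cite[Theorem 1.8]{Siegl} the slices have at most two columns, and then equality holds. Since Hikita tableaux are strong \cite[Theorem 1.6]{Siegl}, our bounds also hold for Hikita tableaux. We do not prove either conjecture for all shapes. In particular, our injection does not preserve $\inv_P$, so it does not give Conjecture~\ref{conj q} for rectangles with five or more columns.

Section~\ref{sec prelim} fixes notation and states the results we use. Sections~\ref{sec rect}, \ref{sec four} and~\ref{sec slices} prove Theorems~\ref{thm rect}, \ref{thm four} and~\ref{thm slices}, respectively.

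\section{Preliminaries}\label{sec prelim}

We write $[m]_q=1+q+\dots+q^{m-1}$ and $[m]_q!=[1]_q\cdots[m]_q$. The conjugate of $\lambda$ is $\lambda'$.

\subsection{Posets}
Throughout, $P$ is a \threeone-free poset on $[n]$: no element is incomparable to all members of a three-element chain. Write $x\sim y$ if $x$ and $y$ are incomparable, and $x\to y$ if $x\not>_Py$.

\begin{lemma}\label{lem 31}
If $u<_Pv<_Pw$, then every $z\in P$ satisfies $u<_Pz$ or $z<_Pw$.
\end{lemma}
\begin{proof}
The element $z$ is equal or comparable to one of $u,v,w$, and each possibility gives one of the two relations.
\end{proof}

A \emph{natural unit interval order} is a poset $P_\hm$ on $[n]$ in which $i<_Pj$ if and only if $i\le\hm(j)$. Here $\hm$ is a weakly increasing function with $0\le\hm(j)<j$.

\subsection{Strong $P$-Tableaux}\label{sec tab}
A \emph{standard $P$-tableau} is a filling $T$ of $\lambda\vdash n$ that uses each element of $P$ once and satisfies $T_{a,l}<_PT_{a+1,l}$ and $T_{a,l}\to T_{a,l+1}$. Giving color $l$ to column $l$ defines a proper coloring $\kappa$ of $\inc(P)$, and $\inv_P(T)=\inv(\kappa)$.

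An \emph{$l$-ladder} of a proper coloring is a connected component of the subgraph induced by the colors $l$ and $l+1$. Its \emph{excess} is its number of vertices of color $l$ minus its number of vertices of color $l+1$. A coloring or tableau is \emph{strong} if no ladder has negative excess. In the language of \cite{Siegl}, it has no right-unbalanced ladders.

\begin{lemma}\label{lem strong}
Let $\kappa$ be a strong coloring with $\lambda'_l$ vertices of color $l$. Writing its color classes as increasing columns gives a standard $P$-tableau $T$. If $\lambda'_l=\lambda'_{l+1}$, then $T_{a,l}\sim T_{a,l+1}$ for every $a$.
\end{lemma}
\begin{proof}
Since $P$ is \threeone-free, ladders have maximum degree at most two, so they are paths or even cycles. As no excess is negative, $\inc(P)$ contains a matching of column $l+1$ into column $l$. If $T_{a,l+1}<_PT_{a,l}$, then the first $a$ entries of column $l+1$ would be matched among the first $a-1$ entries of column $l$, which is impossible. If the two columns have equal length, then the matching is perfect, and the same argument excludes $T_{a,l}<_PT_{a,l+1}$.
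\end{proof}

We therefore identify $\strong_P(\lambda)$ with the set of strong colorings with class sizes $\lambda'$.

\subsection{Cylindric $P$-Tableaux}
A standard $P$-tableau $T$ of shape $(k^r)$ is \emph{cylindric} if $T_{a,k}\to T_{a,1}$ for every row $a$. Let $\cyl_P(k^r)$ be the set of these tableaux. The following formula originates in \cite{Ste,CHSS}.

\begin{theorem}\cite[Corollary 2.7 and Section 4]{Cyl}\label{thm cyl}
If $P$ is a \threeone-free poset with $kr$ elements, then $c^P_{(k^r)}=\#\cyl_P(k^r)$.
\end{theorem}

\subsection{Part Listings}\label{sec GP}
We use the following results of Guay-Paquet \cite[Sections 2, 4 and 5]{GP}. The \threeone-free posets are exactly the posets described by \emph{part listings}, whose parts are single vertices or bicolored graphs. A listing without bicolored parts describes a poset isomorphic to a natural unit interval order.

A bicolored part consists of two antichains $Y$ and $Z$, together with a bipartite graph recording the comparable pairs between them. All elements of $Y$ have the same relations to the elements outside $Y\cup Z$, and likewise for $Z$. If the bipartite graph has nested neighborhoods, then the part can be rewritten as a sequence of single vertices without changing the poset.

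\begin{theorem}\cite[Proposition 4.1]{GP}\label{thm GP}
Let $(Y,Z)$ be a bicolored part of a listing of $P$, named so that $|Z|\le|Y|$. Let $P^{(j)}$ be obtained by making $j$ elements of $Z$ comparable to all of $Y$ and the others comparable to none of $Y$. Let $\pi_j$ be the probability that a uniformly random matching of $Z$ into $Y$ has exactly $j$ comparable pairs in $P$. Then
\[
X_{\inc(P)}(\bx)=\sum_j\pi_jX_{\inc(P^{(j)})}(\bx).
\]
\end{theorem}

\section{Lower Bounds for Rectangles}\label{sec rect}

In this section we construct an injection $\strong_P(k^r)\to\cyl_P(k^r)$. We begin with exchanges between two columns.

\begin{defin}
Let $X=(x_1<_P\dots<_Px_r)$ and $Y=(y_1<_P\dots<_Py_r)$ be disjoint chains. The rows $a,a+1$ form a \emph{rise} if $y_a\not<_Px_{a+1}$, and a \emph{fall} if $x_a\not<_Py_{a+1}$. They are \emph{linked} if they form a rise or a fall. A \emph{block} of $(X,Y)$ is a maximal interval of rows in which consecutive rows are linked. A block with at least two rows is \emph{rising} if all its links are rises, and \emph{falling} if all its links are falls.
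\end{defin}

\begin{lemma}\label{lem blocks}
Exchanging $x_a$ and $y_a$ for all $a$ in a union of blocks produces a pair of chains with the same blocks. Every block with at least two rows is rising or falling.
\end{lemma}
\begin{proof}
If rows $a,a+1$ are not linked, then both entries of row $a$ are less than both entries of row $a+1$. Linked rows are exchanged together and stay linked. This proves the first statement.

A rise at $a,a+1$ followed by a fall at $a+1,a+2$ contradicts Lemma~\ref{lem 31} for the chain $y_a<_Py_{a+1}<_Py_{a+2}$ and the element $x_{a+1}$. By symmetry, a fall is never followed by a rise.
\end{proof}

\begin{lemma}\label{lem direction}
Let $U=(u_1<_P\dots<_Pu_r)$ and $V=(v_1<_P\dots<_Pv_r)$ be chains.
\begin{enumerate}
\item Suppose $u_a\sim x_a$ for all $a$. Then $u_a\to y_a$ on every rising block of $(X,Y)$, and $y_a\to u_a$ on every falling block.
\item Suppose $v_a\sim y_a$ for all $a$. Then $x_a\to v_a$ on every rising block of $(X,Y)$, and $v_a\to x_a$ on every falling block.
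\end{enumerate}
\end{lemma}
\begin{proof}
We prove (1); interchanging $X$ and $Y$ gives (2). Let $a,a+1$ be a rise. If $y_a<_Pu_a$ or $y_{a+1}<_Pu_{a+1}$, then there is a three-element chain from $y_a$ to $u_{a+1}$. Lemma~\ref{lem 31} gives $y_a<_Px_{a+1}$ or $x_{a+1}<_Pu_{a+1}$, and both are false.

Now let $a,a+1$ be a fall. If $u_a<_Py_a$ or $u_{a+1}<_Py_{a+1}$, then there is a three-element chain from $u_a$ to $y_{a+1}$. Lemma~\ref{lem 31} gives $u_a<_Px_a$ or $x_a<_Py_{a+1}$, and again both are false.
\end{proof}

The injection fixes the first column and pairs column $l$ with column $\bar l=k+2-l$.

\begin{defin}\label{def fold}
Let $T\in\strong_P(k^r)$ have columns $T_1,\dots,T_k$. For $2\le l<\bar l$, in increasing order of $l$, define the \emph{$l$-seeds} and a set of rows $S_l$ as follows.
\begin{itemize}
\item Row $a$ is a $2$-seed if $T_{a,1}<_PT_{a,k}$.
\item For $l\ge3$, row $a$ is an $l$-seed if $a\in S_{l-1}$ and at least one of the relations
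\[
T_{a,l-1}<_PT_{a,\bar l},\qquad T_{a,l}<_PT_{a,\bar l+1}
\]
holds.
\item The set $S_l$ is the union of the blocks of $(T_l,T_{\bar l})$ that contain an $l$-seed.
\end{itemize}
All of these conditions refer to the original tableau $T$. Let $\fold(T)$ be obtained by exchanging $T_{a,l}$ and $T_{a,\bar l}$ for every such $l$ and every $a\in S_l$.
\end{defin}

\begin{exmp}
Let $\hm=(0,0,1,2,3,3)$. For $P=P_\hm$ we have
\[
T=\begin{ytableau}1&2&3\\6&4&5\end{ytableau},\qquad
\fold(T)=\begin{ytableau}1&3&2\\6&5&4\end{ytableau}.
\]
The first row is a seed because $1<_P3$. The second row is exchanged with it because $3\not<_P4$.
\end{exmp}

\begin{lemma}\label{lem fold cyl}
If $T\in\strong_P(k^r)$, then $\fold(T)\in\cyl_P(k^r)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem strong}, horizontally adjacent entries of $T$ are incomparable. This settles $k\le2$, where $\fold(T)=T$, so assume $k\ge3$. Put $T'=\fold(T)$. Its columns are chains by Lemma~\ref{lem blocks}, and it remains to check the rows.

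First take $(U,X,Y)=(T_1,T_2,T_k)$. We need $T'_{a,k}\to u_a\to T'_{a,2}$. If $a\notin S_2$, then $a$ is not a seed, so $y_a\to u_a\sim x_a$. If $a\in S_2$, then $x_a\sim u_a$, and we need $u_a\to y_a$. This is clear if $a$ is a seed. Otherwise the block of $a$ has at least two rows and contains a seed. By Lemma~\ref{lem direction}(1) it is not falling. Hence it is rising, and the same lemma gives $u_a\to y_a$.

Next let $3\le l<\bar l$, and take $(U,X,Y,V)=(T_{l-1},T_l,T_{\bar l},T_{\bar l+1})$. We need
\begin{equation}\label{eq two arcs}
T'_{a,l-1}\to T'_{a,l}\qquad\text{and}\qquad T'_{a,\bar l}\to T'_{a,\bar l+1}.
\end{equation}
If $a$ lies in both or neither of $S_{l-1}$ and $S_l$, this follows from $u_a\sim x_a$ and $v_a\sim y_a$. If $a\in S_{l-1}\setminus S_l$, then \eqref{eq two arcs} says that $v_a\to x_a$ and $y_a\to u_a$, which hold because $a$ is not an $l$-seed. If $a\in S_l\setminus S_{l-1}$, then $a$ is not an $l$-seed, but its block contains one. By Lemma~\ref{lem direction} this block is not falling, so it is rising. The same lemma gives $u_a\to y_a$ and $x_a\to v_a$, which is \eqref{eq two arcs}.

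Only the central adjacencies remain. If $k$ is odd, the innermost paired columns are adjacent, so their entries in each row are incomparable. If $k$ is even, both of their entries in each row are incomparable to the entry of the fixed column between them. Exchanges preserve these properties.
\end{proof}

\begin{lemma}\label{lem fold inj}
The map $\fold$ is injective.
\end{lemma}
\begin{proof}
We recover $S_2,S_3,\dots$ in turn from $T'=\fold(T)$. The first column is unchanged, and the blocks of each pair of columns can be read from $T'$ by Lemma~\ref{lem blocks}.

A block lies in $S_2$ if and only if it contains a row with $T_{a,1}\not\sim T'_{a,2}$. Indeed, every seed has this property, and no unexchanged row does. Now suppose $l\ge3$ and that $T_{l-1}$ and $T_{\bar l+1}$ have been recovered. For the same reason, a block lies in $S_l$ if and only if it contains a row with $T_{a,l-1}\not\sim T'_{a,l}$ or $T'_{a,\bar l}\not\sim T_{a,\bar l+1}$. This recovers $T_l$ and $T_{\bar l}$.
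\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm rect}]
Combine Lemmas~\ref{lem fold cyl} and~\ref{lem fold inj} with Theorem~\ref{thm cyl}.
\end{proof}

\section{Lower Bounds for Four Columns}\label{sec four}

In this section the colors are $1,2,3,4$. To a natural unit interval order we attach a vector that records both its colorings and its strong colorings. We then bound this vector by a combination of the vectors attached to disjoint unions of cliques. General \threeone-free posets are treated at the end.

\subsection{States and Shuffles}

\begin{defin}
A \emph{placement} is a vector $p\in\Z^4$ whose entries are distinct modulo $4$. Color $c$ \emph{occupies} the integers congruent to $p_c$. A \emph{state} is a pair $(p,d)$ with $d\in\Z^3\cup\{\dagger\}$. It is \emph{dead} if $d=\dagger$, and \emph{live} otherwise. The initial state is $s_0=((1,2,3,4),(0,0,0))$.

Let $\mathcal V$ be the $\Q(q)$-vector space with the states as a basis, and let $\mathcal V^+$ be their $\N[q]$-span. For $v\in\mathcal V$, let $\bar v$ be the combination of placements obtained by forgetting $d$. For $t\in\Z^3$, let $N_{p,t}(v)$ be the sum of the coefficients of the live states $(p,d)$ with $d\le t$ in each coordinate. For $v,w\in\mathcal V^+$, write
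\[
v\preceq w\quad\text{if}\quad\bar v=\bar w\ \text{ and }\ N_{p,t}(v)\le N_{p,t}(w)\text{ for all }p,t.
\]
\end{defin}

\begin{defin}
A \emph{window} $W$ is an interval of at most four integers. For each color $c$ occupying a position of $W$, write $p_c=w_c+4h_c$ with $w_c\in W$, and call $h_c$ its \emph{height}. The \emph{shuffle} $b_W$ is the linear operator
\[
b_W(p,d)=\sum_{w'}q^{\#\{c<c'\,:\,w'_c>w'_{c'}\}}\,(p',d').
\]
Here $w'$ runs over all rearrangements of these colors within $W$. We put $p'_c=w'_c+4h_c$ for these colors, and leave the other entries of $p$ unchanged.

If $l$ and $l+1$ are both among the shuffled colors, we say that they \emph{meet at level} $h_{l+1}-h_l$. We set $d'=\dagger$ if $d=\dagger$, or if some pair $l,l+1$ meets at a level less than $d_l$. Otherwise $d'$ is obtained by replacing $d_l$ with this level for each pair that meets.

For $W'\subseteq W$, the operator $b_{W/W'}$ first discards all states whose colors do not increase from left to right along $W'$, and then applies $b_W$.
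\end{defin}

Repeating a meeting at the same level has no further effect on $d$. It follows that
\begin{equation}\label{eq divided}
b_{W/W'}\,b_{W'}=b_W,\qquad b_W\,b_{W'}=[\,|W'|\,]_q!\;b_W.
\end{equation}
If $v\in\mathcal V^+$ lies in the image of $b_W$, then $v=b_{W'}v'$, where $v'\in\mathcal V^+$ is the part of $v$ that increases along $W'$. Shuffles of windows that are disjoint modulo $4$ commute.

All of these operators preserve $\preceq$. This is clear for discarding placements. For a shuffle, fix a placement $p$ and a vector $t$. Either no $d$ gives a live $d'\le t$, or this happens exactly when $d\le t'$, where $t'$ is obtained by replacing $t_l$ with the level of each pair that meets. Thus $N_{p',t}\circ b_W$ is an $\N[q]$-combination of functionals $N_{p,t'}$.

We call $i\in\Z/4$ the \emph{bond} between positions $i$ and $i+1$. An \emph{arc} is a set of at most three cyclically consecutive bonds. Since $b_W$ is unchanged when $W$ is translated by $4$, we also index shuffles by arcs. For example,
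\[
b_1=b_{[1,2]},\qquad b_{30}=b_{[-1,1]},\qquad b_{123}=b_{[1,4]},\qquad b_{01/1}=b_{[0,2]/[1,2]}.
\]
The empty arc gives the identity. The construction is invariant under translating all positions. It is also invariant under the map $p_c\mapsto-p_{5-c}$, $d_l\mapsto d_{4-l}$, which reverses windows. Hence relations between these operators remain true after any rotation or reflection of the bond labels.

\subsection{Encoding Colorings}
Let $P=P_\hm$, and let $E$ be the edge set of $\inc(P)$. Assume that $\inc(P)$ has no clique of size five, so that $j-\hm(j)\le4$. Put $\hm(n+1)=n$ and $W_j=[j,\hm(j)+4]$ for $1\le j\le n+1$. Define
\begin{equation}\label{eq vP}
v_1=b_{W_1}s_0,\qquad v_{j+1}=b_{W_{j+1}/(W_j\cap W_{j+1})}\,v_j,\qquad v_P=v_{n+1}.
\end{equation}
For $\nu\in\Z^4$, let $p(\nu)$ be the placement with entries $n+c-4\nu_c$, and put $\langle\nu\rangle=\sum_c(c-1)\nu_c$. Let $\chi$ be the linear map sending each state $(p(\nu),d)$ to $q^{-\langle\nu\rangle}\bx^\nu$ and all other states to zero. For $\lambda\vdash n$ with $\lambda_1\le4$, put
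\[
\sigma_\lambda=q^{-\langle\lambda'\rangle}N_{p(\lambda'),t},\qquad\text{where }t_l=\lambda'_l-\lambda'_{l+1}.
\]

\begin{lemma}\label{lem encode}
We have
\[
\chi(v_P)=q^{-|E|}X_{\inc(P)}(x_1,\dots,x_4,q),\qquad\sigma_\lambda(v_P)=q^{-|E|}\st^P_\lambda(q).
\]
\end{lemma}
\begin{proof}
After step $j\le n$, only arrangements that increase along $W_j\setminus\{j\}$ are retained. Thus the only choice at this step is the color $\kappa(j)$ put in position $j$. At that time the positions $\hm(j)+1,\dots,j-1$ still hold the colors of the corresponding vertices, and $W_j$ holds all other colors. The sequences of choices are therefore the proper colorings with colors in $\{1,2,3,4\}$.

The exponent of $q$ at step $j$ is the number of available colors smaller than $\kappa(j)$. This equals
\[
\kappa(j)-1-(j-1-\hm(j))+\#\{i:\hm(j)<i<j,\ \kappa(i)>\kappa(j)\}.
\]
If $\kappa$ has class sizes $\nu$, the exponents add up to $\langle\nu\rangle-|E|+\inv(\kappa)$.

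When the interval $[i,i+3]$ advances to $[i+1,i+4]$, the height of the color in position $i$ drops by one. Hence the height of a color in $W_j$ is minus its number of occurrences before vertex $j$. In particular the final heights are $-\nu$, which proves the first formula.

The $l$-ladders occur consecutively in the vertex order, since a vertex between the ends of an edge is adjacent to both ends. Colors $l,l+1$ meet at step $j$ exactly when neither occurs on $\hm(j)+1,\dots,j-1$. In that case no $l$-ladder contains both a vertex less than $j$ and a vertex at least $j$. Moreover, they meet at the first vertex of every $l$-ladder and at step $n+1$. Their successive levels are thus the partial sums of the ladder excesses, possibly repeated. So the final state is live exactly when $\kappa$ is strong, and then $d_l=\nu_l-\nu_{l+1}$.
\end{proof}

\begin{defin}
Let $K$ be an arc with three bonds. A \emph{base vector of type $K$} is an element of $\mathcal V^+$ that lies in the $\Q(q)$-span of the vectors $b_{K_s}\cdots b_{K_0}s_0$, where every $K_i$ has three bonds, $K_0=123$, and $K_s=K$.
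\end{defin}

Write $[e_\lambda]$ for the coefficient of $e_\lambda$ in $\Q(q)[e_1,e_2,e_3,e_4^{\pm1}]$.

\begin{lemma}\label{lem base}
If $v$ is a base vector whose type is the arc of $W_{n+1}$, then $\chi(v)$ is symmetric and $\sigma_\lambda(v)=[e_\lambda]\chi(v)$.
\end{lemma}
\begin{proof}
By linearity, assume $v=b_{K_s}\cdots b_{K_0}s_0$. Represent $K_i$ by the window $[n_i+1,n_i+4]$, where $n_0=0$ and $1\le n_i-n_{i-1}\le4$. By \eqref{eq divided}, $v$ is a scalar multiple of $v_Q$, where $\inc(Q)$ is the disjoint union of cliques of sizes $n_i-n_{i-1}$.

The function $X_{\inc(Q)}(\bx,q)$ is a scalar multiple of a single $e_\mu$. A coloring of $\inc(Q)$ is strong exactly when each clique receives an initial segment of the colors. These are precisely the colorings that contribute to $\bx^{\mu'}$, a monomial whose coefficient in $e_\mu$ is $1$. This proves the claim if $n_s=n$. In general $n_s\equiv n\pmod4$. Replacing $n_s$ by $n$ adds the same integer to all entries of every $\nu$. This multiplies the contribution of every state, live or dead, by the same power of $q^{-6}e_4$, so the claim follows.
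\end{proof}

\subsection{Local Inequalities}
Fix a window $W$. A \emph{word in $W$} is a composition of operators $b_{W'}$ and $b_{W'/W''}$ with $W'\subseteq W$, in which the colors found in each tested window $W''$ have always been shuffled together earlier. Expanding a word gives a sum over \emph{histories}, each weighted by a power of $q$. Heights relative to $W$ do not change along a history, so all meetings of a given pair have the same level.

Suppose $l$ and $l+1$ occupy positions of $W$ in $p$. Let $M_l(\Phi;p,p')$ be the total weight of the histories of a word $\Phi$ from $p$ to $p'$ in which they never meet.

\begin{lemma}\label{lem reflect}
The quantity $M_l(\Phi;p,p')$ is a linear function of the operator $\bar\Phi$ that $\Phi$ induces on placements.
\end{lemma}
\begin{proof}
Two colors that never meet keep their order in $W$. So $M_l=0$ if their orders in $p$ and $p'$ differ. Otherwise, let $p^*$ be obtained from $p$ by exchanging their positions in $W$ and keeping their heights. Exchanging their positions up to the first meeting is a bijection between the histories from $p$ to $p'$ in which they meet and all histories from $p^*$ to $p'$. It preserves weights and tests, because $l$ and $l+1$ compare in the same way with every other color. Hence $M_l(\Phi;p,p')$ is the coefficient of $p'$ in $\bar\Phi(p-p^*)$.
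\end{proof}

For operators, write $\Phi\preceq\Psi$ if $\Phi v\preceq\Psi v$ for all $v\in\mathcal V^+$.

\begin{lemma}\label{lem local}
The following inequalities hold:
\begin{align}
b_1b_0b_1&\preceq b_{01}+q\,b_1,\tag{a}\\
b_{12/2}\,b_0\,b_{12}&\preceq b_{012}+q[2]_q\,b_{12},\tag{b}\\
b_2\,b_{01/1}\,b_{12}&\preceq b_{012}+q\,b_0b_{12},\tag{c}\\
b_{12/1}\,b_{01/1}\,b_{12}&\preceq[2]_q\,b_{012}+q^2\,b_{12},\tag{d}\\
b_{12/1}\,b_{01}\,b_2&\preceq b_{012}+q\,b_{12}b_0.\tag{e}
\end{align}
\end{lemma}
\begin{proof}
Each inequality has the form $\Phi\preceq f\,b_W+g\,\Psi$, where $f,g\in\N[q]$ and $\Phi,\Psi$ are words in $W$.

We first check equality on placements. With heights fixed, the arrangements in $W$ span the regular representation of the Hecke algebra, whose generators satisfy $H_i^2=(q-1)H_i+q$. An arrangement $w$ corresponds to $q^{-\ell(w)}H_w$, and $b_J$ acts as the sum of $H_w$ over the parabolic subgroup generated by $J$. Expanding $(1+H_1)(1+H_0)(1+H_1)$ gives equality in (a).

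For the others, put $u_0=b_{12}$ and $u_{i+1}=H_iu_i$ for $i=0,1,2$. Then $b_{012}=u_0+u_1+u_2+u_3$, $b_0u_0=u_0+u_1$, and $b_{01/1}u_0=u_0+u_1+u_2$. The left sides of (b), (c) and (d) are respectively
\[
[3]_qu_0+u_1+u_2+u_3,\qquad[2]_q(u_0+u_1)+u_2+u_3,\qquad[3]_qu_0+[2]_q(u_1+u_2+u_3),
\]
which agree with the right sides. By \eqref{eq divided}, equality in (e) follows from equality in (c) by the anti-automorphism that fixes each $H_i$.

Now apply both sides to a live state $(p,d)$, and fix $p'$ and $t$. A meeting can only increase $d_l$ or kill the state, and each pair has a fixed level. So either no history contributes to $N_{p',t}$, or there is a set $R$ of pairs in $W$ such that a history contributes exactly when no pair in $R$ meets. The set $R$ is the same for $\Phi$, $b_W$ and $\Psi$. If $R$ is empty, the two sides agree.

Suppose $R$ is not empty. Every pair in $W$ meets in $b_W$. By Lemma~\ref{lem reflect}, each pair $l,l+1$ in $R$ gives
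\[
N_{p',t}(\Phi(p,d))\le M_l(\Phi;p,p')=g\,M_l(\Psi;p,p').
\]
Since $\Psi$ consists of at most two shuffles, the set of pairs that meet in a history of $\Psi$ is determined by $p$ and $p'$. Choose a pair of $R$ in this set if there is one, and any pair of $R$ otherwise. For this choice $M_l(\Psi;p,p')=N_{p',t}(\Psi(p,d))$, which completes the proof.
\end{proof}

Let $A\in\mathcal V^+$ lie in the image of $b_{123}$, and write $A=b_1b_3A'$ with $A'\in\mathcal V^+$. Define
\begin{equation}\label{eq basic}
\begin{gathered}
B=b_0A,\qquad C_1=b_{01/1}A,\qquad C_3=b_{30/3}A,\\
D_1=b_3C_1,\qquad D_3=b_1C_3,\qquad F_1=b_2D_1,\qquad F_3=b_2D_3.
\end{gathered}
\end{equation}
Also put $L_1=b_{012/12}A$, $L_2=b_{301}A'$ and $L_3=b_{230/23}A$. By (c) and (b),
\begin{equation}\label{eq D3}
\begin{split}
b_{12/1}D_3=b_{12/2}\,b_2C_3&\preceq b_{12/2}(L_3+qB)\\
&\preceq b_{12/2}L_3+qL_1+q^2[2]_qA.
\end{split}
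\end{equation}
We need the same bound for $D_1$. Although $\bar D_1=\bar D_3$, these two vectors are in general incomparable under $\preceq$. The next lemma shows that \eqref{eq D3} has enough room to absorb their difference.

\begin{lemma}\label{lem special}
We have $b_{12/1}D_1\preceq b_{12/2}L_3+qL_1+q^2[2]_qA$.
\end{lemma}
\begin{proof}
We have $D_1=b_3b_{01}b_3A'$ and $D_3=b_1b_{30}b_1A'$. On placements, (a) shows that both words equal $b_1b_3b_0b_1b_3-q[2]_qb_1b_3$. Thus $\bar D_1=\bar D_3$, and it remains to compare live states.

By linearity, we may assume that $A$ is the shuffle of a single state and that its terms are live. Adding $4h_c$ to each $p_c$ and $h_{l+1}-h_l$ to each $d_l$ commutes with all our operators, so we may take $A=b_{123}s_0$. Then $A'$ has one term for each two-element set $Y$ of colors in positions $1,2$. Its complement $Z$ is in positions $3,4$, and its coefficient is $q^{\#\{(y,z)\in Y\times Z\,:\,y>z\}}$.

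Both words act in the window $[-1,2]$, where $Y$ has height $0$ and $Z$ has height $1$. Meetings within $Y$ or within $Z$ have no effect. A meeting of $l\in Y$ with $l+1\in Z$ sets $d_l=1$, and a meeting of $l\in Z$ with $l+1\in Y$ kills the state.

Consider a history in which $y\in Y$ and $z\in Z$ change sides. In either word, the pairs of $Y\times Z$ that are shuffled together are the three containing $y$ or $z$. So these histories contribute equally to $D_1$ and $D_3$. In every other history, $Y$ returns to positions $1,2$. For $D_1$, one color $z\in Z$ has then been shuffled with all of $Y$. For $D_3$, one color $y\in Y$ has been shuffled with all of $Z$. We compare these histories for each $Y$.
\begin{itemize}
\item If $Y$ is $\{1,2\}$ or $\{3,4\}$, only the pair $2,3$ matters. The contributions agree by Lemma~\ref{lem reflect}.
\item If $Y$ is $\{1,4\}$ or $\{2,3\}$, exactly one of the pairs $1,2$ and $3,4$ meets. Again the contributions agree by Lemma~\ref{lem reflect}.
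\item If $Y=\{2,4\}$, all of these histories are dead.
\item If $Y=\{1,3\}$, the live choices are $z=4$ for $D_1$ and $y=1$ for $D_3$. Each contributes an additional factor $q^2$.
\end{itemize}
With $p^\circ=(1,3,2,4)$, we conclude that
\[
D_1-D_3=q^3\,b_1b_3\bigl((p^\circ,(0,0,1))-(p^\circ,(1,0,0))\bigr).
\]
Apply $b_{12/1}$. The positive term dies if colors $3,4$ meet, so it survives only at placements with $p_4=4$ and $\{p_1,p_2,p_3\}=\{1,2,3\}$. At every other placement the lemma follows from \eqref{eq D3}. Both sides lie in the image of $b_{12}$, so it remains only to check $p=(1,2,3,4)$.

On the left, a history reaching $p$ has $4\in Z$, and no colors change sides. If $z\ne4$, then $z$ meets a consecutive color of $Y$ at level $\pm1$. This kills the state, either at once or in the final shuffle of $1,2,3$ at level $0$. If $z=4$, the sets $Y=\{1,2\},\{1,3\},\{2,3\}$ give the live terms
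\[
q^2\,(p,(0,0,0))+(q^3+q^4)\,(p,(0,0,1)).
\]
On the right, $q^2[2]_qA+qL_1$ contributes
\[
(q^2+q^3)\,(p,(0,0,0))+q^4\,(p,(0,0,1)).
\]
Each $N_{p,t}$ is at least as large on the second expression as on the first.
\end{proof}

\subsection{Reduction to Base Vectors}

\begin{defin}
If $A$ is a base vector of type $123$, we call $A$ and the seven vectors in \eqref{eq basic} \emph{basic}. Their \emph{admissible} arcs are those in the following table, together with their subarcs, including the empty arc.
\[
\begin{array}{c|c|c|c|c|c}
A&B&C_1&C_3&D_1,\,D_3&F_1,\,F_3\\\hline
123&0\text{ and }2&01&30&1\text{ and }3&2
\end{array}
\]
Base vectors of the other three types give basic vectors in the same way, with the bond labels rotated.
\end{defin}

A basic vector lies in the image of $b_I$ for each admissible arc $I$, and its $\N[q]$-multiples are basic. If $A$ is a base vector, then so are $L_1$, $L_2$ and $L_3$, by \eqref{eq divided}. Their types are $012$, $301$ and $230$. In particular, $b_2L_2$, $b_{12/2}L_3$ and $b_{23/2}L_1$ are basic.

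\begin{lemma}\label{lem reduce}
Let $I$ be admissible for a basic vector $v$, and let $J\supseteq I$ be an arc. Then $b_{J/I}v\preceq w$ for some sum $w$ of basic vectors, for each of which $J$ is admissible.
\end{lemma}
\begin{proof}
If $J=I$, then $b_{J/I}v=v$. Since $b_{J/I}=b_{J/I'}b_{I'/I}$ for $I\subseteq I'\subseteq J$, we may assume $|J|=|I|+1$. If $J$ is admissible for $v$, then $b_{J/I}v=[\,|J|+1\,]_q\,v$. By symmetry, it remains to treat $A,B,C_1,D_1,F_1$ with $J$ not admissible.

For $v=A$, the possible results are $B,C_1,C_3,L_1,L_3$. For $v=B$, up to reflection there are three cases. By (a), \eqref{eq divided} and (b), they are
\[
b_1B\preceq C_1+qA,\qquad b_{01/0}B=[2]_qC_1,\qquad b_{12/2}B\preceq L_1+q[2]_qA.
\]
For $v=C_1$ there are six cases. The three inequalities come from (c), (d) and (e):
\begin{align*}
b_3C_1&=D_1,&b_2C_1&\preceq L_1+qB,\\
b_{012/01}C_1&=[3]_qL_1,&b_{12/1}C_1&\preceq[2]_qL_1+q^2A,\\
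b_{301/01}C_1&=[2]_qL_2,&b_{30/0}C_1&\preceq L_2+qC_3.
\end{align*}
For $v=D_1$ we have $b_2D_1=F_1$, and the other five cases are
\begin{align*}
b_0D_1&\preceq b_{30/0}C_1+qC_1\preceq L_2+qC_3+qC_1&&\text{by (a)},\\
b_{30/3}D_1&=[2]_q\,b_{30/0}C_1\preceq[2]_q(L_2+qC_3)&&\text{by \eqref{eq divided}},\\
b_{01/1}D_1&\preceq[2]_q(L_2+qC_1)&&\text{by (b)},\\
b_{23/3}D_1&\preceq b_{23/2}L_1+qL_3+q^2[2]_qA&&\text{by \eqref{eq D3}, reflected},\\
b_{12/1}D_1&\preceq b_{12/2}L_3+qL_1+q^2[2]_qA&&\text{by Lemma~\ref{lem special}}.
\end{align*}
For $v=F_1$ there are five cases. By (a) and \eqref{eq divided}, four of them reduce to cases already treated:
\begin{align*}
b_1F_1&\preceq b_{12/1}D_1+qD_1,&b_{12/2}F_1&=[2]_q\,b_{12/1}D_1,\\
b_3F_1&\preceq b_{23/3}D_1+qD_1,&b_{23/2}F_1&=[2]_q\,b_{23/3}D_1.
\end{align*}
The last is
\[
b_0F_1=b_2b_0D_1\preceq b_2(L_2+qC_3+qC_1)\preceq b_2L_2+qL_1+qL_3+2q^2B.
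\]
In every case, $J$ is admissible for each of the resulting basic vectors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm four} for natural unit interval orders]
The functions $e_\lambda$ with $\lambda_1\le4$ remain linearly independent in four variables, and the other $e_\lambda$ vanish. So $c^P_\lambda(q)$ can be computed with four colors. If $\inc(P)$ has a clique of size five, both sides of the inequality are zero.

Otherwise, consider the sequence \eqref{eq vP}. Its first term is a base vector. By Lemma~\ref{lem reduce} and induction, $v_j$ is bounded under $\preceq$ by a sum of basic vectors for which the arc of $W_j$ is admissible. The arc of $W_{n+1}$ has three bonds, so it is admissible only for base vectors of that type. Hence $v_P\preceq v$ for such a base vector $v$. Since $\bar v_P=\bar v$, Lemmas~\ref{lem encode} and~\ref{lem base} give
\[
q^{-|E|}\st^P_\lambda(q)=\sigma_\lambda(v_P)\le\sigma_\lambda(v)=[e_\lambda]\chi(v)=[e_\lambda]\chi(v_P)=q^{-|E|}c^P_\lambda(q).\qedhere
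\]
\end{proof}

\subsection{General \threeone-Free Posets}

\begin{proof}[Proof of Theorem~\ref{thm four} for \threeone-free posets]
We use induction on the number of bicolored parts in a listing of $P$. If there are none, set $q=1$ in the case just proved.

Otherwise choose a bicolored part $(Y,Z)$ with $|Z|\le|Y|$. We may assume that its neighborhoods are not nested, since otherwise it can be rewritten as single vertices. In particular, if $|Y|=|Z|=2$, then its comparable pairs form a perfect matching. Each poset $P^{(j)}$ of Theorem~\ref{thm GP} has a listing with fewer bicolored parts. It therefore suffices to prove
\begin{equation}\label{eq mixture}
\#\strong_P(\lambda)\le\sum_j\pi_j\,\#\strong_{P^{(j)}}(\lambda).
\end{equation}

Fix the colors outside $Y\cup Z$ and the sets of colors used on $Y$ and on $Z$. We require that the class sizes be $\lambda'$, and that the coloring be proper except possibly between $Y$ and $Z$. Assign the chosen colors to $Y$ and $Z$ by independent uniformly random bijections. The result is proper exactly when, for each shared color, the two elements of $Y\cup Z$ with that color are comparable.

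We next determine how the $l$-ladders depend on the relations between $Y$ and $Z$. Suppose $Y$ contains both colors $l$ and $l+1$. These two vertices have no neighbors of either color outside $Y\cup Z$. Since $Z$ is a clique, deleting them splits no ladder and changes no nonzero excess. So the relations between $Y$ and $Z$ are irrelevant for this $l$. The same holds if $Z$ contains both colors.

The relations can therefore matter only if one of $l,l+1$ is used on $Y$ but not $Z$, and the other on $Z$ but not $Y$. Then a single possible edge is involved. Adding it can only merge ladders, which preserves nonnegativity of the excesses. Consequently, either the coloring is never strong, or there is a set $R$ of such pairs of colors for which a proper coloring is strong exactly when every pair in $R$ is assigned to incomparable elements. The set $R$ is the same for $P$ and all $P^{(j)}$.

Suppose some color on $Y$ lies in two pairs of $R$. Then $Z$ has at least two unshared colors, and so does $Y$, because $|Y|\ge|Z|$. As there are only four colors, $|Y|=|Z|=2$. No element of $Y$ is then incomparable in $P$ to both elements of $Z$, so the probability of a strong coloring of $P$ is zero.

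Otherwise choose $R_0\subseteq R$ containing exactly one pair for each color on $Z$ that occurs in $R$. Replacing $R$ by $R_0$ can only increase the probability for $P$. It does not change the probability for $P^{(j)}$, where comparability depends only on the element of $Z$. The pairs in $R_0$ and the shared colors form a partial matching of the colors on $Z$ into the colors on $Y$. Extend it to a matching of all colors on $Z$.

In $P$, exactly $j$ of these matched pairs are comparable with probability $\pi_j$. By symmetry, conditional on this event they form a uniformly random $j$-subset of the matching. This is exactly the distribution in $P^{(j)}$. Hence, for the requirements $R_0$, the probability for $P$ is the $\pi_j$-weighted average of the probabilities for the $P^{(j)}$. Summing over the fixed data proves \eqref{eq mixture}.
\end{proof}

\section{Concatenation Along the Greedy Partition}\label{sec slices}

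We deduce Theorem~\ref{thm slices} from the following form of the concatenation argument in \cite[Section 5]{Siegl}. Statements involving $q$ apply to natural unit interval orders. For a general \threeone-free poset, set $q=1$ throughout. For $S\subseteq[n]$, let $S^c$ be its complement, and let $\epsilon(S)$ count the edges $\{a<b\}$ of $\inc(P)$ with $a\notin S$ and $b\in S$.

\begin{lemma}\label{lem factor}
Let $1\le i<\lambda_1$. Let $\mu$ consist of the first $i$ columns of $\lambda$, and let $\nu$ consist of the others. If $|\mu|\ge g_i(P)$, then
\[
c^P_\lambda(q)=\sum_{|S|=|\mu|}q^{\epsilon(S)}\,c^{P|_S}_\mu(q)\,c^{P|_{S^c}}_\nu(q).
\]
\end{lemma}
\begin{proof}
Splitting the colors into two alphabets shows that the right side is the coefficient of $e_\mu(\bx)e_\nu(\by)$ in $X_{\inc(P)}(\bx,\by,q)$. The same coefficient in $e_\eta(\bx,\by)$ counts the decompositions $\eta=\alpha+\beta$ in which $\alpha$ and $\beta$ rearrange $\mu$ and $\nu$, padded with zeros. For such a decomposition,
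\[
\eta'_1+\dots+\eta'_i=\sum_a\min(\eta_a,i)\ge|\mu|.
\]
Equality forces $\alpha_a=\min(\eta_a,i)$ for all $a$. It therefore holds exactly when $\eta=\lambda$, and then the decomposition is unique.

It remains to see that $c^P_\eta(q)=0$ when $\eta'_1+\dots+\eta'_i>g_i(P)$. The function $X_{\inc(P)}(\bx,q)$ lies in the span of the $m_\rho$ with $\rho_1+\dots+\rho_i\le g_i(P)$. These $\rho$ form a lower ideal in dominance order. By unitriangularity, the corresponding $e_{\rho'}$ span the same space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm slices}]
We use induction on the number $s$ of slices. For $s=1$, apply Theorem~\ref{thm rect}, Theorem~\ref{thm four}, or the hook case of the two conjectures. The hook case holds because strong tableaux are powerful, and standard powerful tableaux of hook shape $\lambda$ have generating function $c^P_\lambda(q)$ \cite[Section 3]{Siegl}.

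For $s>1$, split $\lambda$ into $\mu$ and $\nu$ after column $i_{s-1}$. A strong tableau of shape $\lambda$ splits into strong tableaux of these two shapes, so
\[
\st^P_\lambda(q)\le\sum_{|S|=|\mu|}q^{\epsilon(S)}\,\st^{P|_S}_\mu(q)\,\st^{P|_{S^c}}_\nu(q).
\]
Since $g_i(P|_S)\le g_i(P)$ for all $i$, the induction hypothesis applies to $P|_S$ and $\mu$. The case $s=1$ applies to $P|_{S^c}$ and $\nu$. Lemma~\ref{lem factor} now bounds the sum by $c^P_\lambda(q)$.
\end{proof}

\end{document}
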